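\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\p}{\mathbf p}
\newcommand{\x}{\mathbf x}

\begin{document}

\title{Quantum Chaos for the Unitary Fermi Gas:\\ Two-Sided Bounds on the Lyapunov Exponent and an Accelerating Front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum Lyapunov exponent $\lambda_L$ of the unitary Fermi gas, with proved error bars, from the generalized Boltzmann equations. At high temperature we find $59.69<\lambda_LT^{1/2}/n<59.73$, where $n$ is the density per spin. This corrects the value $21$ reported for the same equation in \cite{Zhang}. We also give bounds for every scattering length and spin polarization. The energy diffusion constant obeys $D_E>13\,v_T^2/\lambda_L$ at unitarity, with $v_T$ the thermal velocity, which reverses the earlier conclusion. We then show that the nonlinear equation has no finite butterfly velocity: the radius of the scrambled region grows as $(8\lambda_LT/27)^{1/2}t^{3/2}$. At low temperature we treat both signs of the phonon curvature $\gamma$. With $\xi$ the Bertsch parameter, $\lambda_L=(891\pm3)\,\xi^{-5/2}T^5/T_F^4$ for $\gamma>0$. For $\gamma<0$ the power changes, and $\lambda_L=(1.93\pm0.10)\times10^3\,T^7/(|\gamma|\xi^3T_F^6)$.
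\end{abstract}

\maketitle

\section{Introduction}

Quantum chaos in a many-body system is commonly diagnosed by the out-of-time-order correlator (OTOC) \cite{Larkin,MSS},
\begin{align}
F_{WV}(t)=\text{tr}\left[\sqrt\rho\,W^\dagger(t)V^\dagger(0)\sqrt\rho\,W(t)V(0)\right],
\end{align}
with $\rho$ the normalized thermal state. Its early departure from a constant grows as $e^{\lambda_Lt}$, and $\lambda_L\le2\pi T$ \cite{MSS}. For separated operators the departure usually spreads at a butterfly velocity $v_B$. In holographic models $v_B^2/\lambda_L$ sets the energy diffusion constant $D_E$ \cite{Blake}. We use units $\hbar=k_B=m=1$.

When quasiparticles are long lived, the OTOC obeys a kinetic equation \cite{Stanford,AFI,Klug}. Its linearization differs from the ordinary linearized Boltzmann equation by the sign of one term \cite{GSS}. Zhang \cite{Zhang} derived these equations for the unitary Fermi gas and solved them numerically. He reported $\lambda_L\approx21\,n/T^{1/2}$ at high temperature and $\lambda_L\approx9\times10^3\,T^5/T_F^4$ at low temperature, and concluded that $D_E\ll v^2/\lambda_L$ in both limits, with a typical velocity $v$ in place of $v_B$. Later numerical work covered the pairing fluctuation regime \cite{HanLiu} and the Bose condensate \cite{YinChen}, where $\lambda_L$ was observed to be comparable to a quasiparticle damping rate. The $T^5$ law assumes a convex phonon dispersion, but the sign of the curvature at unitarity is still unsettled \cite{CT}.

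In this paper we bound $\lambda_L$ from both sides. The bounds correct the high temperature coefficient by a factor $2.8$, reverse the comparison with $D_E$ there, and cover both signs of the curvature at low temperature. We also find the exact asymptotic position of the scrambling front at high temperature. The closest work on that question is by Bouin, Calvez and Nadin \cite{BCN}, who discovered $t^{3/2}$ fronts in a reaction-transport model whose velocities are redrawn from a Gaussian at a constant rate. With Grenier they found the sharp constant for that model in one dimension \cite{BCGN}. The mechanism of a single long flight is theirs. We establish it for the three-dimensional collision integral of the OTOC.

The generalized Boltzmann equations are our starting point, and our proofs are statements about them. All decimals come from evaluating the displayed formulas.

Section \ref{II} recalls the equations and Section \ref{III} gives the method. Sections \ref{IV} and \ref{V} treat high and low temperature, and Section \ref{VI} concludes. Two longer proofs are in the Appendices.

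\section{The generalized Boltzmann equations for the unitary Fermi gas}\label{II}

On the augmented Keldysh contour the distribution function is a matrix in two copies $u,d$ of the system \cite{AFI}. The diagonal entries can be kept in equilibrium, and the off-diagonal entries carry the OTOC. For contact interacting fermions with scattering length $a_s$ they obey \cite{Zhang}
\begin{align}
(\partial_t+\p\cdot\nabla)F_{ud}(\p)=-\frac14\int\frac{d\p_1d\p_2d\p_3}{(2\pi)^9}\,\mathcal T\left[\mathcal L^0F_{ud}(\p)+F_{du}(\p_1)F_{ud}(\p_2)F_{ud}(\p_3)\right].\label{start}
\end{align}
Here $\mathcal T=16\pi^2(k^2+a_s^{-2})^{-1}(2\pi)^4\delta^{(4)}(p+p_1-p_2-p_3)$ and $k=|\p-\p_1|/2$. To leading order in the fugacity $z$, the occupation is $f=ze^{-p^2/2T}$, the loss factor is $\mathcal L^0=4f(\p_1)$, and the equilibrium values are $F^0_{ud}=-F^0_{du}=-2\sqrt f$.

As in \cite{Zhang} we take $F_{du}=-F_{ud}$, and we write $F_{ud}=F^0_{ud}(1-u)$. Thus $u=0$ is the unperturbed state and $u=1$ the scrambled one. Since $ff_1=f_2f_3$ on shell, Eq.~\eqref{start} becomes
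\begin{align}
(\partial_t+\mathbf v\cdot\nabla)u=\int d\Gamma\,\Big[1-\prod_{i\ge1}(1-u_i)-u\Big],\label{GBE}
\end{align}
with $\mathbf v=\p$, $u_i=u(\p_i)$ and
\begin{align}
d\Gamma=n'f_0(\p_1)\,d\p_1\,B(k)\,\frac{d\Omega}{4\pi},\qquad B(k)=\frac{8\pi k}{k^2+a_s^{-2}}.\label{rate}
\end{align}
Here $f_0$ is the normalized Maxwellian, $n'$ is the density of the opposite spin, and $\Omega$ is the direction of $\p_2-\p_3$. The function $B$ is the cross section times the relative velocity. Particles 1 and 3 have the opposite spin.

Equation \eqref{GBE} holds for phonons too. By the rules of \cite{AFI,Zhang}, each process gives a loss term, which is its contribution $d\Gamma$ to the equilibrium damping rate. It also gives a gain term proportional to the product of the off-diagonal distributions of its other legs. The two terms cancel at $u=0$, which fixes the coefficient.

For small homogeneous $u$,
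\begin{align}
\partial_tu=\M u,\qquad \M u=\int d\Gamma\,\Big(\sum_{i\ge1}u_i-u\Big),
\end{align}
and $\lambda_L$ is the top of the spectrum of $\M$.

\section{A variational shortcut}\label{III}

Take the inner product with weight $f(1\mp f)$, for fermions or bosons. For a $2\leftrightarrow2$ process, the measure $d\mu=f(1\mp f)\,d\p\,d\Gamma$ is invariant under exchanging the two particles. By detailed balance it is also invariant under reversing the collision. Hence $\M$ is symmetric and
\begin{align}
\av{h,\M h}=\int d\mu\left[2hh_1-\tfrac14(h+h_1-h_2-h_3)^2\right].\label{form}
\end{align}
The second term is the quadratic form of the ordinary linearized collision operator $L$. So
\begin{align}
\M=2K-L,\qquad L\ge0,\label{split}
\end{align}
where $Kh=\int d\Gamma\,h_1$ couples two particles on the same side of a collision. This is the sign change of \cite{GSS}, written so that the $H$-theorem can be used.

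In all our cases $K$ has a square integrable kernel. Let $\kappa_1\ge\kappa_2\ge\dots$ be its largest eigenvalues. For every trial function $h$,
\begin{align}
\frac{\av{h,\M h}}{\av{h,h}}\le\lambda_L\le2\kappa_1\le2\sqrt{\text{tr}K^2}.\label{sandwich}
\end{align}
By the min-max principle, the rest of the spectrum of $\M$ lies at or below $2\kappa_2$. The bounds turn out to be tight because $L$ annihilates conserved quantities and $K$ is close to rank one.

\section{Quantum chaos in the high temperature limit}\label{IV}

\textit{The Lyapunov exponent.} In this section and the Appendices, $\av{\cdot}$ is an average over normalized Maxwellians. With $E_1$ the exponential integral,
\begin{align}
\av B=16\sqrt{\pi/T}\,\left[1-\theta e^{\theta}E_1(\theta)\right],\qquad\theta=1/(a_s^2T).
\end{align}
Allow unequal densities for the moment. In the variables $\sqrt{n_\sigma}\,h_\sigma$, the operator $K$ equals $\sqrt{n_\uparrow n_\downarrow}\,\sigma_x\otimes\hat B$, where $\hat B$ has kernel $B$ on $L^2(f_0)$. Hence $\kappa_1=\sqrt{n_\uparrow n_\downarrow}\,\|\hat B\|$. The trial function $h_\sigma=n_\sigma^{-1/2}$ is conserved in collisions. Equation \eqref{sandwich} then gives, for every $a_s$ and every polarization,
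\begin{align}
2\sqrt{n_\uparrow n_\downarrow}\,\av B\le\lambda_L\le2\sqrt{n_\uparrow n_\downarrow}\,\av{B^2}^{1/2}.\label{rms}
\end{align}

At unitarity $B=16\pi/|\p-\p_1|$. Since this kernel is positive, its leading eigenfunction is isotropic. We may therefore replace it by its angular average $16\pi/\max(p,p_1)$. Polar coordinates in the $(p,p_1)$ plane give
\begin{align}
\av{\max(p,p_1)^{-2}}=\frac1{4T}\cdot\frac{32}{\pi}\int_0^{\pi/4}\sin^2\varphi\,d\varphi=\frac{\pi-2}{\pi T}.
\end{align}
On isotropic functions we thus have
\begin{align}
\text{tr}\,\hat B^2=(\pi-2)\av B^2,\label{HS}
\end{align}
and for any polarization
\begin{align}
56.7<32\sqrt\pi\le\lambda_L\sqrt{\frac{T}{n_\uparrow n_\downarrow}}\le32\sqrt{\pi(\pi-2)}<60.7.\label{simple}
\end{align}

From now on $n_\uparrow=n_\downarrow=n$, and $\bar\nu=n\av B$ is the mean collision rate. In Appendix \ref{A} we find all isotropic matrix elements of $\M$ at unitarity and prove $2.1051<\lambda_L/\bar\nu<2.1060$. Equivalently,
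\begin{align}
\boxed{\;59.69\,\frac n{T^{1/2}}<\lambda_L<59.73\,\frac n{T^{1/2}}\;}\label{main}
\end{align}
or $\lambda_L\approx3.79\,zT$.

Reference \cite{Zhang} obtained $1.32\,zT\approx21\,n/T^{1/2}$ from the same Eq.~\eqref{start}. The constant trial function in \eqref{simple} already excludes that value. The reduced kernel printed in Appendix B of \cite{Zhang} contains the dimensionally inconsistent combination $4+a_s^2|p-p_1|$, although we cannot tell whether this caused the discrepancy.

\textit{Energy diffusion.} The thermal conductivity is $\kappa=2n\av{\chi,L^{-1}\chi}$ with $\chi=p_x(p^2/2T-5/2)$ \cite{CC}. Put $\p=\mathbf Q+\mathbf k$ and $\p_1=\mathbf Q-\mathbf k$. A collision $\mathbf k\to\mathbf k'$ changes $\chi+\chi_1$ by
\begin{align}
\Delta\chi=\frac2T\left[k'_x(\mathbf Q\cdot\mathbf k')-k_x(\mathbf Q\cdot\mathbf k)\right].
\end{align}
The average of $(\Delta\chi)^2$ over $\mathbf Q$ and both directions is $8k^4/9T$. Hence $\av{\chi,L\chi}=2n\av{Bk^4}/9T$, while $\av{\chi,\chi}=5T/2$. The Cauchy--Schwarz inequality gives the standard variational bound
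\begin{align}
\kappa\ge\frac{2n\av{\chi,\chi}^2}{\av{\chi,L\chi}}=\frac{225\,T^3}{4\av{Bk^4}}.
\end{align}
At unitarity $\av{Bk^4}=2T^2\av B$, and the right side is $225T^{3/2}/(128\sqrt\pi)$. This is the result of \cite{BCS}, which independently checks the normalization of \eqref{rate}.

For general $a_s$ the function $B/k$ is decreasing, so $\av{Bk^4}/\av B\le\av{k^5}/\av k=6T^2$. We use the definitions of \cite{Zhang}, namely $D_E=\kappa/c_V$ with $c_V=3n$, and $v_T^2=3T/2$. Equations \eqref{rms} and \eqref{main} give
\begin{align}
\frac{D_E\lambda_L}{v_T^2}\ge\frac{25}6\quad\text{for every }a_s,\qquad\frac{D_E\lambda_L}{v_T^2}>13.1\quad\text{at unitarity}.\label{DE}
\end{align}
The relation $D_E\ll v_T^2/\lambda_L$ therefore fails at high temperature. Part of the difference is arithmetic: the exponent of \cite{Zhang} gives $v_T^2/\lambda_L=T^{3/2}/(14n)$, whereas $14\,T^{3/2}/n$ was used there.

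\textit{The front.} One would like to replace $v_T$ in \eqref{DE} by the butterfly velocity, but Eq.~\eqref{GBE} has none. Let $a_s\ne0$, with unitarity included. Take spin-independent initial data $0\le u\le1$ that vanish outside a bounded spatial region and exceed a positive constant on some open set of phase space. Let $\bar u(t,\x)=\av u$, and follow it along $|\x|=Y\sqrt{\lambda_LT}\,t^{3/2}$ with $Y>0$ fixed. Appendix \ref{B} proves that
\begin{align}
\lim_{t\to\infty}\frac{\ln\bar u}{\lambda_Lt}=\min\left\{0,\;1-\tfrac32Y^{2/3}\right\}\qquad(Y<1).\label{profile}
\end{align}
It also proves that $\bar u\to1$ for $Y<(2/3)^{3/2}$ and $\bar u\to0$ for $Y>(2/3)^{3/2}$. The scrambled region is thus asymptotically a ball of radius
\begin{align}
\boxed{\;R_B(t)=\left(\frac{8\lambda_LT}{27}\right)^{1/2}t^{3/2}\;}\label{front}
\end{align}
which is $4.21\,n^{1/2}T^{1/4}t^{3/2}$ at unitarity. Ahead of the front, the usual form $e^{\lambda_L(t-|\x|/v_B)}$ is replaced by the stretched exponential $\exp[\lambda_Lt-\frac32(\lambda_L|\x|/\sqrt T)^{2/3}]$.

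The physical picture is as follows. An atom that covers the distance $|\x|$ in one flight of duration $\tau$ has Maxwell weight $e^{-|\x|^2/2T\tau^2}$. Its collision rate falls as $16\pi n/p$, so surviving the flight costs nothing at leading exponential order. Growth during the remaining time gives $e^{\lambda_L(t-\tau)}$. Optimizing over $\tau$ yields \eqref{profile}.

\section{Quantum chaos in the low temperature limit: effective field theory}\label{V}

Deep in the superfluid the only excitations are phonons \cite{SonWingate}. Their dispersion is $\omega=cq[1+\frac\gamma8(q/c)^2+\dots]$ with $c^2=2\xi T_F/3$. To leading order in $T$, all phonons in a collision are parallel, so $\M$ acts on the energy alone. We write $x,y,\dots$ for energies in units of $T$, and set $w=x+y$ and $b_x=1/(e^x-1)$. The inner product has weight $x^2b_x(1+b_x)$. We will use
\begin{align}
b_xb_y=b_w(1+b_x+b_y),\qquad\int_0^\infty w^jb_w(1+b_w)\,dw=j!\,\zeta(j).\label{bose}
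\end{align}

\textit{Convex dispersion.} For $\gamma>0$ three-phonon processes dominate. The decay $w\to x+y$ and the absorption $x+y\to w$ have the rates \cite{Zhang,KCS}
\begin{align}
d\Gamma(w)=\Gamma_3\,x^2y^2(1+b_x+b_y)\,dx,\qquad d\Gamma(x)=2\Gamma_3\,y^2w^2(b_y-b_w)\,dy,
\end{align}
where
\begin{align}
\Gamma_3=\frac{9(1+\Lambda)^2T^5}{32\pi n_{\rm tot}c^5}=\frac{3\sqrt3\,\pi}8\,\frac{T^5}{\xi^{5/2}T_F^4}.
\end{align}
Here $n_{\rm tot}=(2T_F)^{3/2}/3\pi^2$, and the cubic coupling parameter is $\Lambda=-1/9$ at unitarity. In units of $\Gamma_3$, the two processes add up to
\begin{align}
\av{h,\M h}=\int dx\,dy\,(xyw)^2b_xb_y(1+b_w)\left[4h_xh_y-(h_x+h_y-h_w)^2\right].
\end{align}
This has the form \eqref{split}. On $L^2(dx)$ the kernel of $K$ is $xyw^2/\sinh(w/2)$.

For the lower bound take the conserved function $h=x$, whose squared norm is $4\pi^4/15$. Using \eqref{bose} and expanding the Bose factors in exponentials,
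\begin{align}
\frac{\lambda_L}{\Gamma_3}\ge\frac{15}{\pi^4}\left[2592\,\zeta(9)+\sum_{j>l\ge1}\left(\frac{1440}{j^6l^3}+\frac{2304}{j^5l^4}+\frac{1440}{j^4l^5}\right)\right]>435.4.
\end{align}
The first term in the bracket exceeds $2597.2$, and the terms with $l=1$ and $l=2$ exceed $228.6$ and $2.0$.

For the upper bound, $\int_0^wx^2y^2dx=w^5/30$ gives $\text{tr}K^2=48384\,\zeta(9)<48481.2$. Part of this trace belongs to a negative eigenvalue. Indeed, the Rayleigh quotient of the kernel on $x(4-x)e^{-x/2}$ is
\begin{align}
\frac14\int_0^\infty b_w\left[\frac{(16-4w)w^7}{30}+\frac{w^9}{140}\right]dw=672\zeta(8)-1344\zeta(9)+648\zeta(10)<-23.31.
\end{align}
Therefore $2\kappa_1<2\sqrt{48481.2-23.31^2}<437.9$. Combining the two bounds,
\begin{align}
\boxed{\;\lambda_L=(891\pm3)\,\frac{T^5}{\xi^{5/2}T_F^4}\qquad(\gamma>0).\;}
\end{align}
For $\xi=0.4$ the coefficient of $T^5/T_F^4$ is $8.8\times10^3$. This confirms the one-digit value of \cite{Zhang}.

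\textit{Concave dispersion.} For $\gamma<0$ three-phonon processes are forbidden. The leading process is Landau--Khalatnikov scattering $x+y\to x'+y'$. Its rate was derived in \cite{KCS}, and the angular integral was done in closed form in \cite{Castin}. In our notation, with $0<x'<w$, $y'=w-x'$ and $q_*=\min(x,y,x',y')$,
\begin{align}
d\Gamma(x)&=\Gamma_4\,\frac{yx'y'q_*^3}{x}\,\frac{b_y(1+b_{x'})(1+b_{y'})}{1+b_x}\,dy\,dx',\\
\Gamma_4&=\frac{27(1+\Lambda)^4T^7}{64\pi^3|\gamma|n_{\rm tot}^2c^6}=\frac{\pi T^7}{|\gamma|\xi^3T_F^6}.
\end{align}
In units of $\Gamma_4$, Eq.~\eqref{form} holds with $d\mu=xyx'y'q_*^3\,b_xb_y(1+b_{x'})(1+b_{y'})\,dx\,dy\,dx'$.

For the lower bound take $h=x^2$, whose squared norm is $720\zeta(6)$. After symmetrizing between initial and final states, the bracket in \eqref{form} is
\begin{align}
(xy)^2+(x'y')^2-(xy-x'y')^2=2xyx'y'.
\end{align}
This is positive, so replacing the four Bose factors by $e^{-w}$ lowers the integral. Put $x=ws$, $x'=wr$ and $P(s)=s^2(1-s)^2$. Then $\av{h,\M h}\ge2\cdot13!\,J$, where
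\begin{align}
J&=\int_0^1\!\!\int_0^1P(s)P(r)\min(s,1-s,r,1-r)^3\,ds\,dr=3\int_0^{1/2}s^2\Big[\int_s^{1-s}P\Big]^2ds\notag\\
&=\frac3{2048}\left(\frac1{30}-\frac4{315}+\frac{19}{5670}-\frac4{7425}+\frac1{21450}\right).
\end{align}
This gives $\lambda_L/\Gamma_4>585$.

For the upper bound, the kernel of $K$ on $L^2(dx)$ is
\begin{align}
\frac1{2\sinh(w/2)}\int_0^wx'y'q_*^3(1+2b_{x'})\,dx'\le\frac{w^6I(s)+4.8\,w^2}{2\sinh(w/2)}.
\end{align}
Here $I(s)=I(1-s)=s^3/6-3s^5/5+s^6/3$ for $s\le1/2$. In the term containing $b_{x'}$ we used $q_*\le x'$ and $x'^4b_{x'}<4.8$. Since $\int_0^1I=19/6720$ and $\int_0^1I^2<1.4671\times10^{-5}$,
\begin{align}
\text{tr}K^2\le13!\,\zeta(13)\int_0^1I^2+9.6\cdot9!\,\zeta(9)\int_0^1I+4.8^2\cdot5!\,\zeta(5)<1.042\times10^5.
\end{align}
Hence $585<\lambda_L/\Gamma_4<646$, that is,
\begin{align}
\boxed{\;\lambda_L=(1.93\pm0.10)\times10^3\,\frac{T^7}{|\gamma|\xi^3T_F^6}\qquad(\gamma<0).\;}
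\end{align}
The equation of state enters only through $\Gamma_3$ and $\Gamma_4$. The bounds on $\lambda_L/\Gamma_3$ and $\lambda_L/\Gamma_4$ therefore apply to any three-dimensional superfluid described by these phonon equations.

\section{Summary and outlook}\label{VI}

The decomposition $\M=2K-L$ turns the $H$-theorem into an upper bound on the Lyapunov exponent, and simple trial functions nearly reach that bound. For the unitary gas this fixes $\lambda_L$ to $\pm0.04\%$ at high temperature. At low temperature the accuracy is about $\pm0.3\%$ for convex phonons and $\pm5\%$ for concave ones. At high temperature $D_E$ exceeds $v_T^2/\lambda_L$ by an order of magnitude, and the scrambling front accelerates.

The front law \eqref{front} refers to the limit $z\to0$ taken before $\lambda_Lt\to\infty$. At finite $z$ we expect, without proof, that the kinetic description ends when $e^{\lambda_Lt}$ reaches the number of atoms in a cubic mean free path, which scales as $z^{-2}$. The window of acceleration is then only logarithmically long. Beyond it, discreteness should slow the front, as it does for other pulled fronts \cite{BD}. The velocity selected in that regime remains open, as do the case $\gamma=0$ and controlled results near $T_c$.

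\appendix

\section{Matrix elements and bounds in the high temperature limit}\label{A}

We set $T=1$ in both Appendices. Write $\M=G-\nu$, with $Gh=\int d\Gamma\,(h_1+h_2+h_3)$ and $\nu(\p)=\int d\Gamma$. The kernel of $G$ is positive and symmetric, so the leading eigenfunction is isotropic and spin independent (see Appendix \ref{B} for its existence). In this Appendix $a_s=\infty$ and rates are in units of $\bar\nu$.

We use the Sonine polynomials $S_j=L_j^{(1/2)}(p^2/2)$, with squared norms $N_j=(2j+1)!!/(2^jj!)$, and the classical generating function method \cite{CC}. Let
\begin{align}
h_s=\sum_js^jS_j=(1-s)^{-3/2}e^{-\alpha_sp^2},\qquad\alpha_s=\frac s{2(1-s)},\qquad D=\Big(1-\frac{s+r}2\Big)^{-1/2}.
\end{align}
The function $f_0h_s$ is a Maxwellian at temperature $1-s$. Likewise, $f_0h_sh_r$ is $(1-sr)^{-3/2}$ times a Maxwellian at temperature $(1-s)(1-r)/(1-sr)$. The mean of $1/|\p-\p_1|$ over two Maxwellians is proportional to the inverse square root of the sum of their temperatures. Hence
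\begin{align}
\av{h_s,Kh_r}=D,\qquad\av{h_s,\nu h_r}=\frac D{1-sr}.
\end{align}

For an outgoing leg write $\p=\mathbf Q+k\mathbf e$ and $\p_2=\mathbf Q+k\mathbf e'$. The collision weight is $\pi^{-3/2}e^{-Q^2}d\mathbf Q\;2ke^{-k^2}dk$, with $\mathbf e$ and $\mathbf e'$ independent and uniform. With $A=1+\alpha_s+\alpha_r$, the Gaussian integrals of $h_s(\p)h_r(\p_2)$ give
\begin{align}
\frac{[(1-s)(1-r)]^{-3/2}A^{-1/2}}{A^2-|\alpha_s\mathbf e+\alpha_r\mathbf e'|^2}=\frac D{1-sr(1+\mathbf e\cdot\mathbf e')/2}.
\end{align}
The angular average is $-D\ln(1-sr)/sr$. Adding the four terms,
\begin{align}
\av{h_s,\M h_r}=D\Big[2-\sum_{l\ge2}\frac{l-1}{l+1}(sr)^l\Big].
\end{align}
The elements $\M_{ij}=\av{S_i,\M S_j}$ are therefore rational:
\begin{align}
\M_{ij}=2K_{ij}-\sum_{l=2}^{\min(i,j)}\frac{l-1}{l+1}K_{i-l,j-l},\qquad K_{ij}=\frac{(2i+2j-1)!!}{4^{i+j}\,i!\,j!}.\label{elements}
\end{align}

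Take $\phi=\sum_{i=0}^3c_iS_i$ with $(c_i)=(1,\,0.186,\,0.057,\,0.021)$, so that $\av{\phi,\phi}=1.0589505625$. The numbers $m_j=\av{S_j,\M\phi}$, rounded to seven decimals, are
\begin{center}
\begin{tabular}{c|ccccccc}
$j$&0&1&2&3&4&5&6\\\hline
$m_j$&2.1053281&0.5859805&0.2252632&0.0987201&0.0516904&0.0267651&0.0140336
\end{tabular}
\end{center}
The Rayleigh quotient is $\varrho=\sum_jc_jm_j/\av{\phi,\phi}=2.10513\ldots$, which proves the lower bound.

For the upper bound we need
\begin{align}
\|(\M-\varrho)\phi\|^2=\sum_j\frac{(m_j-\varrho N_jc_j)^2}{N_j}.
\end{align}
The terms with $j\le3$ total less than $4\times10^{-6}$. Those with $j=4,5,6$ are below $1.086\times10^{-3}$, $2.65\times10^{-4}$ and $6.8\times10^{-5}$.

For $j\ge7$, Eq.~\eqref{elements} writes $m_j$ as a difference of two positive sums, each below $0.008$ at $j=7$. Since $K_{i,j+1}/K_{ij}=(2i+2j+1)/(4j+4)$, each sum is multiplied by at most $2/3$ when $j$ increases by one. As $N_j>3.14$ there, the tail is below $0.008^2\cdot\frac95/3.14<3.7\times10^{-5}$. Altogether
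\begin{align}
\sigma^2\equiv\|(\M-\varrho)\phi\|^2/\av{\phi,\phi}<0.00138.
\end{align}

By \eqref{HS}, $\kappa_1^2+\kappa_2^2\le\pi-2$ on isotropic functions. By \eqref{sandwich}, $\kappa_1\ge\varrho/2$. So all of the isotropic spectrum except $\lambda_L$ lies below $2\sqrt{\pi-2-\varrho^2/4}<0.37$. Then $\av{\phi,(\M-\lambda_L)(\M-0.37)\phi}\ge0$, which is Temple's inequality \cite{Temple}:
\begin{align}
\lambda_L\le\varrho+\frac{\sigma^2}{\varrho-0.37}<2.1060.
\end{align}

\section{Proof of the front law}\label{B}

Write $\lambda=\lambda_L$. The letters $c$ and $C$ denote positive constants independent of $t$ and $\x$. Equation \eqref{GBE} reads $(\partial_t+\p\cdot\nabla)u=\mathcal N[u]-\nu u$. On $0\le u\le1$, the map $\mathcal N$ is increasing and Lipschitz in the supremum norm. Iteration along characteristics therefore gives a unique solution and a comparison principle. Moreover,
\begin{align}
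Ku\le\mathcal N[u]\le Gu,\qquad\mathcal N[u]\ge(1-\|u\|_\infty)\,Gu.\label{N}
\end{align}
Let $P_V$ be the indicator of $p\le V$. By the equation restricted to $p\le V$ we mean the one in which $u$ is set to zero for $p>V$. Its solution increases to the unrestricted one as $V\to\infty$.

\subsection*{1. The leading eigenfunction}

We have $B\le16\pi/|\p-\p_1|$, with asymptotic equality at large relative momentum. Hence $\nu\le C/(1+p)$. By Fatou's lemma, also $K\phi\ge c/(1+p)$ for any nonzero $\phi\ge0$.

Resolving the delta functions in \eqref{start} gives the kernel of $G$ relative to $f_0\,d\p'$:
\begin{align}
g(\p,\p')=nB\Big(\frac{|\p-\p'|}2\Big)+\frac{8n}{|\p-\p'|}\int_{\mathbf w\perp\p-\p'}\frac{f_0(\p'+\mathbf w)/f_0(\p')}{(|\p-\p'|^2+w^2)/4+a_s^{-2}}\,d^2w.
\end{align}
It is symmetric, positive and continuous for $\p\ne\p'$, and $G1=3\nu$. Let $G_N$ have the kernel $\min(g,N)$. The continuous functions $(G-G_N)1$ decrease to zero as $N\to\infty$ and are bounded by $3\nu$, which vanishes at infinity. By Dini's theorem they converge uniformly. So $\|G-G_N\|\to0$ on $L^\infty$ and, by the Schur test, on $L^2(f_0)$.

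Each $G_N$ is Hilbert--Schmidt, so $G$ is compact and the essential spectrum of $\M$ is nonpositive. Thus $\lambda\ge2\bar\nu>0$ is an eigenvalue. Since $g>0$, it is simple and its eigenfunction $h$ is positive. In the equation $[\lambda+\nu-(G-G_N)]h=G_Nh$ the right side is bounded. For large $N$, a Neumann series shows that $h$ is bounded too. Finally, $Kh\le(\lambda+\nu)h\le3\nu\|h\|_\infty$ gives
\begin{align}
\frac c{1+p}\le h(\p)\le\frac C{1+p}.\label{hbound}
\end{align}
We normalize $\|h\|_\infty=1$.

\subsection*{2. Upper bound}

Fix a small $\epsilon>0$. By \eqref{hbound} we can choose $\delta>0$ with $2\delta\nu\le\epsilon h$, and then $V_0$ with $\lambda ph/V_0\le\epsilon\delta$. For $V\ge V_0$ and $p\le V$,
\begin{align}
\Big(\M+\frac{\lambda p}V\Big)(h+\delta)\le\lambda h+2\delta\nu+\frac{\lambda ph}V+\lambda\delta\le(\lambda+\epsilon)(h+\delta).\label{super}
\end{align}
Fix a unit vector $\mathbf e$. Let $S(t)$ and $S'(t)$ be the semigroups of $\M+\lambda\,\mathbf e\cdot\p/V$ restricted to $p\le V$ and to $p\le V-1$. Both are symmetric and preserve positivity. By \eqref{super}, $S(t)1$ and $S'(t)1$ are at most $Ce^{(\lambda+\epsilon)t}$, uniformly in $V$.

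With $\Pi=P_V-P_{V-1}$, Duhamel's formula reads
\begin{align}
S(t)1-S'(t)1=S(t)\Pi1+\int_0^tS(t-s)\,\Pi\,G\,S'(s)1\,ds.
\end{align}
Take the inner product with $1$ and move $S$ to the left factor. This gives
\begin{align}
\av{S(t)1-S'(t)1}\le C(1+t)e^{(\lambda+\epsilon)t}\av\Pi,\qquad\av\Pi\le Ce^{-V}e^{-(1-\epsilon)V^2/2}.\label{shell}
\end{align}

By \eqref{N}, $u$ is bounded by the solution of the linearized equation. Let $u_V$ solve that equation restricted to $p\le V$. Then
\begin{align}
u\le u_{V_0}+\sum_{V=V_0+1,\,V_0+2,\dots}(u_V-u_{V-1}).
\end{align}
Each term depends linearly and monotonically on the initial data. Suppose these vanish for $|\x|>r$. In the term labelled $V$ we bound them by $e^{\lambda(r-\mathbf e\cdot\x)/V}$. That term is then at most $e^{\lambda(r-\mathbf e\cdot\x)/V}[S(t)1-S'(t)1]$, with $S'$ omitted for $V=V_0$.

Choose $\mathbf e=\x/|\x|$ and use $\lambda|\x|/V+V^2/2\ge\frac32(\lambda|\x|)^{2/3}$. Summing \eqref{shell} over $V$ gives, for all $t$ and $\x$,
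\begin{align}
\bar u(t,\x)\le C(1+t)\exp\left[(\lambda+\epsilon)t-\tfrac32(1-\epsilon)(\lambda|\x|)^{2/3}\right].
\end{align}
Together with $u\le1$, this proves the upper half of \eqref{profile}. It also shows that $\bar u\to0$ for $Y>(2/3)^{3/2}$.

\subsection*{3. Lower bound}

\textit{Seeding all momenta.} For a short time $s_0$, free streaming keeps $u$ above a positive constant on the product of a spatial ball of radius $2r'$ and a momentum ball. On that spatial ball $\mathcal N[u]\ge Ku\ge c/(1+p)$. Integrating along characteristics for a time $\min(s_0,r'/p)$ gives $u(s_0)\ge c(1+p)^{-2}$ on the concentric ball of radius $r'$. We move the origin of time to $s_0$ and that of space to the centre of this ball. This changes $Y$ by $O(1/t)$, which the error terms below absorb.

\textit{One long flight.} Dropping the gain term,
\begin{align}
u(s,\x',\p)\ge c(1+p)^{-2}e^{-\nu(\p)s}\qquad\text{if }|\p-\x'/s|<r'/s.\label{flight}
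\end{align}
Let $|\x|=Y\sqrt\lambda\,t^{3/2}$ with $0<Y<1$, and put $\tau=Y^{2/3}t$. Fix any $R'$. For $s\in[\tau-1,\tau]$ and $|\x'-\x|\le R'(t+1)$, the momenta in \eqref{flight} have $p=\sqrt{\lambda\tau}+O(1)$. Hence $\nu s=O(\sqrt t)$ and $f_0=e^{-\lambda\tau/2+O(\sqrt t)}$.

These momenta fill a volume of order $t^{-3}$, and they collide with particles of momentum below $R'$ with $B\ge c/\sqrt t$. Using $\mathcal N[u]\ge Ku$ during this unit time interval, we obtain
\begin{align}
u(\tau,\x',\p)\ge\alpha\equiv e^{-\lambda\tau/2-C\sqrt t}\qquad\text{for }|\x'-\x|\le R't,\ \ p\le R'.\label{seed}
\end{align}

\textit{Local growth.} Backward characteristics with $p\le R'$ stay in the cone $|\x'-\x|\le R'(t-s)$, $\tau\le s\le t$. Inside this cone, $u$ is therefore at least the homogeneous solution restricted to $p\le R'$ that starts from \eqref{seed}.

By \eqref{hbound}, $G(h-P_Rh)\le C\nu/R\le\epsilon h$ for $R$ large enough. Fix such an $R$ and take $R'\ge R$. By \eqref{N} there is an $A_\epsilon>0$ such that
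\begin{align}
\mathcal N[AP_Rh]-\nu AP_Rh\ge(\lambda-2\epsilon)AP_Rh\qquad(0\le A\le A_\epsilon).\label{sub}
\end{align}
By comparison, inside the cone
\begin{align}
u(s)\ge\min\left\{A_\epsilon,\;\alpha e^{(\lambda-2\epsilon)(s-\tau)}\right\}P_Rh.\label{growth}
\end{align}
Setting $s=t$, letting $t\to\infty$ and then $\epsilon\to0$ proves the lower half of \eqref{profile}.

\textit{Saturation.} Let $Y<(2/3)^{3/2}$. For small $\epsilon$, the minimum in \eqref{growth} reaches $A_\epsilon$ a time of order $t$ before $s=t$. Consider the unrestricted homogeneous solution $U$ that starts from $A_\epsilon P_Rh$. By \eqref{sub} it increases in time, and so converges to a stationary solution $1-\phi$ with $\nu\phi=\int d\Gamma\,\phi_1\phi_2\phi_3$. Averaging and using the symmetries of $d\mu$,
\begin{align}
0=\int d\mu\,\phi_2(1-\phi_1\phi_3)\ge\int d\mu\,\phi_2(1-\phi_3)=\av{\phi,K(1-\phi)}.
\end{align}
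Since $1-\phi\ge A_\epsilon P_Rh$, we have $K(1-\phi)>0$ everywhere. Hence $\phi=0$ almost everywhere.

Given $\eta>0$, choose $t_1$ with $\av{U(t_1)}>1-\eta$. Then choose $R'$ so large that the restricted solution has average above $1-2\eta$ at time $t_1$. Comparison in the cone from $s=t-t_1$ onward gives $\bar u(t,\x)>1-2\eta$ for all large $t$. Thus $\bar u\to1$, which completes the proof.

\end{document}
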